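\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{List}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfl}{\mathfrak{l}}
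\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Brownian particle in a multidimensional periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heavy particle moves through a periodic potential in $d$ dimensions and collides with a gas of light hard spheres, as described by a linear Boltzmann equation with mass ratio $\lambda\ll1$. For $d=1$, Clark and Dubois proved that the rescaled momentum converges to an Ornstein-Uhlenbeck process and that the force shifts the momentum by $O(\lambda^{-1/4})$ in expectation over times of order $\lambda^{-1}$. Clark then found the limit law of this shift. We treat every dimension, with no separability or integrability condition on the potential. We prove a tail bound with optimal exponents for the shift, and we determine its limit law jointly with that of the momentum. The limit is a series with one term for each rational direction. Each term is an independent Brownian motion, time-changed by the local time of the Ornstein-Uhlenbeck process on the hyperplane orthogonal to that direction.
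\end{abstract}

\section{Introduction}

A heavy particle in a gas of light ones receives many small kicks, and on long time scales its momentum is well described by an Ornstein-Uhlenbeck process. This description has been derived from mechanical models in~\cite{Holley,Durr,BGS}. If the particle also feels a periodic potential that is small compared with its typical kinetic energy, one expects the force to average out. It is then natural to ask how much momentum the force transfers, and at which times.

In one dimension these questions have been answered. Clark and Maes~\cite{CM} proved that the force is negligible to leading order for a randomly kicked particle without friction. For a linear Boltzmann dynamics with mass ratio $\lambda$, Clark and Dubois~\cite{CD} established the Ornstein-Uhlenbeck limit. They also showed that the time integral $D_t$ of the force satisfies $\E[\sup_{t\le T/\lambda}|D_t|]=O(\lambda^{-1/4})$. The strongest earlier result that we know is due to Clark~\cite{Clark}: the process $\lambda^{1/4}D_{t/\lambda}$ converges to a Brownian motion time-changed by the local time at zero of the limiting momentum.

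The proofs in~\cite{CD,Clark} rely on two features of dimension one. Conservation of energy determines the motion between collisions, and the force acts mainly during returns to a compact part of phase space, where the process can be made to regenerate. It is asserted in~\cite[Sect.~1.2]{CD}, without proof, that the Ornstein-Uhlenbeck limit persists in three dimensions when the potential depends on a single coordinate. For a general periodic potential in dimension $d\ge2$, both features are lost. The Hamiltonian flow need not be integrable, and the limiting momentum never returns to the origin.

In this article we solve the problem in all dimensions. The order $\lambda^{-1/4}$ survives, but it now comes from resonances at high speed. The force acts when the momentum is nearly orthogonal to a lattice vector $k$, and it then pushes in the direction of $k$. The resonant hyperplanes are dense in momentum space, and for a generic potential all of them contribute to the limit.

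Brownian motion time-changed by a local time is a classical second-order limit for additive functionals~\cite{PSV}, and it also describes cellular flows at intermediate times~\cite{HIKNP}. First-order averaging results for related systems can be found in~\cite{HP} for a one-dimensional Langevin equation, and in~\cite{FW} for multifrequency systems with action-angle coordinates.

\subsection{Model and results}

We use the rescaled variables of~\cite{CD}, in which the potential has period one and the velocity equals the momentum. Let $d\ge1$, $\T^d=\R^d/\Z^d$, $\Sigma=\T^d\times\R^d$, and $H(x,p)=\frac12|p|^2+V(x)$. The phase space density obeys
\begin{align}\label{Model}
\frac{d}{dt}\Psi_{t}(x,p)=&-p\cdot\nabla_x\Psi_{t}(x,p)+\nabla V(x)\cdot\nabla_p\Psi_{t}(x,p)\nonumber\\
&+\int_{\R^d}dp'\big(\cJ_\lambda(p',p)\Psi_{t}(x,p')-\cJ_\lambda(p,p')\Psi_{t}(x,p)\big).
\end{align}
Writing $\ee_v:=v/|v|$ for a non-zero vector $v$, we take
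\begin{align}\label{Rates}
\cJ_\lambda(p,p+v):=\frac{(1+\lambda)\,d}{32\,|\mathbb{S}^{d-1}|}\,|v|^{2-d}\exp\Big(-\frac12\Big(\frac{1+\lambda}{2}|v|+\lambda\,p\cdot\ee_v\Big)^2\Big).
\end{align}
These are the rates for elastic hard-sphere collisions with a Maxwellian gas~\cite[Ch.~8.6]{Spohn}, expressed through the momentum transfer $v$. The prefactor is chosen so that $d=1$ gives exactly the model of~\cite{CD,Clark}.

Let $S_t=(X_t,P_t)$ be the corresponding Markov process, and let $\PP^{(\lambda)}_s$ be its law when $S_0=s$. With $J_t$ denoting the sum of the kicks received by time $t$,
$$P_t=P_0-D_t+J_t,\qquad D_t:=\int_0^t dr\,\nabla V(X_r).$$

\begin{assumptions}\label{Assumptions}\text{ }
\begin{enumerate}
\item The potential $V:\T^d\to[0,\infty)$ is $C^1$. If $d\ge2$, its gradient is Lipschitz.
\item The initial law may depend on $\lambda$, and $\lambda^{1/2}P_0$ converges in law as $\lambda\searrow0$ to a random vector $\mfp_0$.
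\end{enumerate}
\end{assumptions}

The Lipschitz condition is the usual one for Newton's equations to be well posed; see Sect.~\ref{SecFlow} for $d=1$. The second condition covers any fixed initial law, for which $\mfp_0=0$, and also the equilibrium state.

We now define the limit. Let $\mfp_t\in\R^d$ start from $\mfp_0$ and solve
\begin{align}\label{OU}
d\mfp_t=-\tfrac12\mfp_t\,dt+d\BB_t
\end{align}
for a standard Brownian motion $\BB$ independent of $\mfp_0$. Let $\cK$ contain one vector from each pair $\pm k$ of primitive vectors in $\Z^d$. For $k\in\cK$, the local time of $\mfp$ on the hyperplane $k^\perp$ is
$$\mfl^k_t:=\lim_{\epsilon\searrow0}\frac1{2\epsilon}\int_0^t dr\,1\big(|\ee_k\cdot\mfp_r|<\epsilon\big).$$
Let $V_k(x)$ be the average of $V(x+z)$ over the subtorus $\{z\in\T^d:k\cdot z\in\Z\}$. This averaging retains precisely the Fourier modes in $\Z k$, so $\nabla V=\sum_{k\in\cK}\nabla V_k$ is an orthogonal decomposition in $L^2(\T^d)$. We have $V_k(x)=U_k(\ee_k\cdot x)$ for a $C^1$ function $U_k$ on the circle $\T_k:=\R/|k|^{-1}\Z$.

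Equip $\Sigma_k:=\T_k\times\R$ with the measure $dy\,dq$, where $dy$ is normalized to have mass one. Let $j(v):=\cJ_0(0,v)$, and let $j_1$ be its one-dimensional marginal. We show in Prop.~\ref{Cell} that the cell problem
\begin{align}\label{CellEq}
\cL_kf:=q\,\partial_yf-U_k'(y)\,\partial_qf+\int_\R dv\,j_1(v)\big(f(y,q+v)-f(y,q)\big)=-U_k'(y)
\end{align}
has a solution $f_k\in L^2\big(\Sigma_k,(1+q^2)^{-1}dy\,dq\big)$, which is unique up to an additive constant. Set
\begin{align}\label{Kappa}
\kappa_k:=\int_{\Sigma_k}dy\,dq\int_\R dv\,j_1(v)\big(f_k(y,q+v)-f_k(y,q)\big)^2 .
\end{align}

Our first theorem bounds the cumulative forcing, and the second identifies its limit.

\begin{theorem}\label{ThmBound}
For each $T>0$ there are $c,C>0$ such that for all $0<\lambda<1$, $s=(x,p)\in\Sigma$, and $y\ge0$,
\begin{align}\label{Tail}
\PP^{(\lambda)}_s\Big[\sup_{0\le t\le T}\big|\lambda^{\frac14}D_{\frac t\lambda}\big|>y\Big]\le C\exp\Big(\frac{\lambda|p|^2}{4}-c\,y^{\frac43}\Big).
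\end{align}
Consequently, $\E^{(\lambda)}_s\big[\sup_{t\le T}|\lambda^{1/4}D_{t/\lambda}|^n\big]\le C_n(1+\lambda|p|^2)^{3n/4}$ for every $n\ge1$.
\end{theorem}

\begin{theorem}\label{ThmMain}
Let $\BB^k$, $k\in\cK$, be standard real Brownian motions, independent of each other and of $\mfp$. For each $T>0$, as $\lambda\searrow0$,
\begin{align}\label{Limit}
\Big(\lambda^{\frac12}P_{\frac t\lambda},\ \lambda^{\frac14}D_{\frac t\lambda}\Big)\Longrightarrow(\mfp_t,\mfd_t),\qquad
\mfd_t:=\sum_{k\in\cK}\sqrt{\kappa_k}\;\BB^k(\mfl^k_t)\,\ee_k,
\end{align}
in law with respect to the uniform metric on $[0,T]$. The constant $\kappa_k$ is positive if and only if $V_k$ is not constant. Moreover, $\kappa_k\le C\|\nabla V_k\|_{2}^2$ with $C$ independent of $k$, and the series converges uniformly on $[0,T]$ in mean square.
\end{theorem}

When $d=1$, the set $\cK$ has one element. For a fixed initial law with finite moments, the convergence~(\ref{Limit}) then reduces to~\cite[Thm.~1.1]{Clark}, which contains~\cite[Thm.~1.3]{CD}. For $d\ge2$, to our knowledge, both components of~(\ref{Limit}) are new, as is the order $\lambda^{-1/4}$. Theorem~\ref{ThmBound} strengthens the first-moment estimate~\cite[Thm.~1.2]{CD} already for $d=1$, under the hypotheses of that paper. For every non-constant $V$, the exponents $\frac14$ and $\frac43$ in~(\ref{Tail}) are optimal; see Sect.~\ref{SecSharp}.

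\subsection{Further discussion}

\subsubsection{Rough picture of the resonances}

The following heuristics are not used in the proofs. Along a free flight, the Fourier mode $e^{2\pi i m\cdot x}$ of the force oscillates with frequency $2\pi m\cdot P_t$. The modes $m\in\Z k$ therefore act mainly while $P_t$ lies in a slab $|\ee_k\cdot p|=O(1)$. A random walk spends time of order $\lambda^{-1/2}$ in such a slab before time $\lambda^{-1}$. Central limit cancellations then leave a shift of order $\lambda^{-1/4}$.

Inside the slab, the motion parallel to $k^\perp$ is fast and replaces $V$ by $V_k$. The remaining variables $(y,q)=(\ee_k\cdot x,\ee_k\cdot p)$ evolve with generator $\cL_k$. Two different hyperplanes meet in a set of codimension two, which $\mfp$ avoids at positive times. This is why the directions decouple in~(\ref{Limit}), even though the dynamics depends nonlinearly on $V$.

\subsubsection{Techniques and strategy of the proof}

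We first remove the friction. On the interval $[0,T/\lambda]$, the process has an explicit density with respect to the $\lambda=0$ process, for which the kicks are i.i.d.\ and Lebesgue measure is invariant.

The main estimate is Prop.~\ref{Functionals}. It implies that the time integral of a bounded mean-zero function $F(X_r)$ is asymptotically at most of size $\|F\|_{2}\,t^{1/4}$, uniformly in the starting point. Since the constant is an $L^2$ norm, we can discard all but finitely many directions and avoid small divisors. The proposition also shows that the terms coupling different directions are $o(t^{1/4})$. Its proof combines a velocity averaging inequality with an energy estimate for the Feynman-Kac semigroup. A recursion over time scales then handles deterministic initial states.

Several tools are adapted from elsewhere. Velocity averaging goes back to work including~\cite{GLPS}, and integration along characteristics in Fourier variables is the method of Bouchut and Desvillettes~\cite{BD}. The decay of densities follows Nash's argument~\cite{Nash}. Energy bounds on Feynman-Kac semigroups are standard for interacting particle systems~\cite{KL}. The passage from first moments to stretched exponential tails is a John-Nirenberg argument; see~\cite[Appx.~B]{FHL} and~\cite{Le}. Martingale approximation through approximate correctors is in the tradition of~\cite{PSV,KV}, and the use of Knight's theorem to identify such limits is explained in~\cite[Ch.~XIII]{RY}.

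\subsubsection{Conventions and organization of the article}

List~\ref{Assumptions} is in force throughout. The constants $c,C$ may change from line to line and may depend on $d$, $V$, and $T$. They never depend on $\lambda$ or on the starting point. We write $\langle q\rangle=(1+|q|^2)^{1/2}$ and often use $\langle q+v\rangle\le2\langle q\rangle\langle v\rangle$. All limit processes are continuous, so it suffices to prove convergence in the Skorokhod topology.

\begin{itemize}
\item Section~\ref{SecZero} compares the dynamics with the $\lambda=0$ dynamics.
\item Sections~\ref{SecSpread} and~\ref{SecFun} contain the estimates on densities and on integral functionals.
\item Section~\ref{SecDrift} proves Thm.~\ref{ThmBound}.
\item Section~\ref{SecCell} solves the cell problem, and Sect.~\ref{SecLimit} proves Thm.~\ref{ThmMain}.
\item Section~\ref{SecMisc} collects some elementary arguments postponed from earlier sections.
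\end{itemize}

\section{The frictionless dynamics}\label{SecZero}

When $\lambda=0$, the process $J_t$ is compound Poisson with L\'evy density $j$. This density is rotation invariant, has all moments, and satisfies
$$\nu:=\int dv\,j(v)=\frac d8,\qquad\int dv\,j(v)\,v\otimes v=I .$$
We write $\PP_s$ and $\E_s$ for the $\lambda=0$ statistics. The next proposition is proved in Sect.~\ref{SecFlow}.

\begin{proposition}\label{Flow}\text{ }
\begin{enumerate}
\item The Hamiltonian flow conserves $H$. On an invariant open set of full measure, it is a continuous flow preserving Lebesgue measure.
\item There are $t_*,c,C>0$ and a sub-Markov kernel $\mathcal{R}$ such that for all $s\in\Sigma$,
$$\mathcal{R}(s,ds')\le\PP_s[S_{t_*}\in ds'],\qquad\mathcal{R}(s,\Sigma)\ge c,\qquad\mathcal{R}(s,ds')\le C\,ds'.$$
\end{enumerate}
\end{proposition}

By Part (1), Lebesgue measure is invariant when $\lambda=0$. The generator on $L^2(\Sigma)$ is $\cL=\cA+\cC$, where
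$$\cA f=p\cdot\nabla_xf-\nabla V\cdot\nabla_pf,\qquad\cC f=\int dv\,j(v)\,\Delta_vf,\qquad\Delta_vf(x,p):=f(x,p+v)-f(x,p).$$
Here $\cA$ generates a unitary group and has $C_c^1(\Sigma)$ in its domain, while $\cC$ is bounded and self-adjoint. Densities evolve under $\cL^*=-\cA+\cC$. Define
$$\hat u(m,\xi)=(2\pi)^{-\frac d2}\int_\Sigma dx\,dp\,e^{-2\pi im\cdot x-i\xi\cdot p}u(x,p),\qquad(m,\xi)\in\Z^d\times\R^d .$$
The Dirichlet form is
\begin{align}\label{Dirichlet}
\cQ(u):=\frac12\int dv\,j(v)\|\Delta_vu\|_2^2=-(u,\cC u)_2=\sum_m\int d\xi\,\psi(\xi)|\hat u(m,\xi)|^2,
\end{align}
where $\psi(\xi)=\int dv\,j(v)(1-\cos\xi\cdot v)$. The function $\psi$ is continuous and positive away from zero. It behaves as $\frac12|\xi|^2$ near zero and tends to $\nu$ at infinity. Hence
\begin{align}\label{Symbol}
\psi(\xi)\ge c\min(1,|\xi|^2).
\end{align}

Let $t_i$ and $v_i$ be the collision times and the kicks, and let $\cN_t$ count the collisions up to time $t$. Denote the escape rate by $\cE_\lambda(p)=\int dp'\cJ_\lambda(p,p')$.

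\begin{proposition}\label{Density}\text{ }
\begin{enumerate}
\item On the time interval $[0,t]$, the law $\PP^{(\lambda)}_s$ has a density $Z_t$ with respect to $\PP_s$, given by
\begin{align}\label{Zed}
\log Z_t=&\ \cN_t\log(1+\lambda)-\frac\lambda2\big(H(S_t)-H(S_0)\big)\nonumber\\
&-\frac{\lambda^2}2\sum_{i=1}^{\cN_t}\Big(P_{t_i^-}\cdot\ee_{v_i}+\frac{|v_i|}2\Big)^2-\int_0^tdr\big(\cE_\lambda(P_r)-\nu\big).
\end{align}
\item For $0<\lambda<1$, we have $\E_s[Z_{T/\lambda}^2]\le e^{\lambda H(s)+5\nu T}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1): Expanding the square in~(\ref{Rates}) gives
$$\frac{\cJ_\lambda(p,p+v)}{j(v)}=(1+\lambda)\exp\Big(-\frac\lambda2\Delta_vH(x,p)-\frac{\lambda^2}2\Big(p\cdot\ee_v+\frac{|v|}2\Big)^2\Big).$$
On the event $\cN_t=n$, the joint density of the $(t_i,v_i)$ is $\prod_i\cJ_\lambda(P_{t_i^-},P_{t_i})\,e^{-\int_0^tdr\,\cE_\lambda(P_r)}$. Divide by the same expression with $\lambda=0$. Since $H$ is constant between collisions, its increments telescope, and we obtain~(\ref{Zed}).

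It remains to exclude infinitely many collisions in finite time. In polar coordinates, with $d\omega$ the uniform probability on the sphere,
$$\cE_\lambda(p)=\frac{\nu}{1+\lambda}\int d\omega\,\gamma(\lambda p\cdot\omega),\qquad\gamma(a):=\frac12\int_\R du\,|u|\,e^{-\frac12(u+a)^2}.$$
We have $\gamma(0)=1$, $\gamma'(0)=0$, and $\gamma''(a)=e^{-a^2/2}$. Therefore
\begin{align}\label{Escape}
\nu\le(1+\lambda)\cE_\lambda(p)=\nu+\frac{\lambda^2|p|^2}{16}+O(\lambda^4|p|^4).
\end{align}
Together with $H\ge0$, this yields
\begin{align}\label{ZBound}
Z_t\le(1+\lambda)^{\cN_t}e^{\frac\lambda2H(s)+\lambda\nu t}.
\end{align}
The same comparison of densities, stopped at the $n$th collision, bounds $\PP_s^{(\lambda)}[t_n\le t]$ by $(1+\lambda)^ne^{\lambda H(s)/2+\lambda\nu t}\,\PP_s[\cN_t\ge n]$. This tends to zero as $n\to\infty$, since $\cN_t$ is Poisson under $\PP_s$.

\medskip\noindent
Part (2): Square~(\ref{ZBound}) and use $\E_s[(1+\lambda)^{2\cN_t}]=e^{(2\lambda+\lambda^2)\nu t}$.
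\end{proof}

\section{The spreading of the phase space density}\label{SecSpread}

The goal of this section is to show that, from any starting point, most of the law of $S_t$ spreads at least at the diffusive rate.

\begin{proposition}\label{Spread}
There are $t_0,C>0$ with the following property. For all $s\in\Sigma$ and $t\ge t_0$, there is a function $\rho\ge0$ such that
$$\rho(s')\,ds'\le\PP_s[S_t\in ds'],\qquad\int_\Sigma\rho\ge\frac{15}{16},\qquad\|\rho\|_2\le Ct^{-\frac d4}.$$
\end{proposition}

\subsection{An averaging inequality}

Fix $t>0$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without subscripts refer to $L^2([0,t]\times\Sigma)$, and $\cQ_t(u):=\int_0^tdr\,\cQ(u_r)$. Let $\Pi$ be the Fourier projection onto $\{m=0,\ |\xi|\le1\}$. Thus $\Pi u$ does not depend on $x$, and~(\ref{Symbol}) gives
\begin{align}\label{Grad}
\|\nabla_p\Pi u\|^2\le C\cQ_t(u).
\end{align}
Put $f^\sharp(m,\xi)=\big(\int_0^tdr\,|\hat f_r(m,\xi)|^2\big)^{1/2}$. For $M\ge1$, define
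\begin{align*}
\|f\|_{\sY}^2&:=\sum_{m\ne0}\int_{m^\perp}d\zeta\,\Big(\int_\R d\sigma\,f^\sharp(m,\zeta+\sigma\ee_m)\Big)^2,\\
\|u\|_{\sX_M}^2&:=\sum_{m\ne0}\int_{m^\perp}d\zeta\,\esssup_{\sigma\in\R}\ 1\big(|\zeta+\sigma\ee_m|\le M\big)\,u^\sharp(m,\zeta+\sigma\ee_m)^2 .
\end{align*}
When $d=1$, the integral over $m^\perp$ means evaluation at $\zeta=0$. By Plancherel and Cauchy-Schwarz,
\begin{align}\label{Duality}
|(f,u)|\le\|f\|_\sY\|u\|_{\sX_M}\qquad\text{if $\hat f$ is supported in }\{m\ne0,\ |\xi|\le M\}.
\end{align}

\begin{lemma}\label{Averaging}
Let $u$ be the mild solution of $\partial_ru=\cL^*u+f_1+f_2$ on $[0,t]$, where $u_0$, $f_1$, $f_2$ are square integrable. There is a $C_M$, independent of $t$, such that
$$\|u\|_{\sX_M}+\|u-\Pi u\|\le C_M\big(\|u_0\|_2+\cQ_t(u)^{\frac12}+\|f_1\|+\|f_2\|_\sY\big).$$
\end{lemma}

\begin{proof}
Choose a smooth $\chi:\R^d\to[0,1]$ that equals one on $\{|\xi|\le M\}$ and is supported in $\{|\xi|\le2M\}$. In the sense of distributions, $z=\chi\hat u$ satisfies
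$$(\partial_r-2\pi m\cdot\nabla_\xi)z=\hat h+\chi\hat f_2-2\pi(m\cdot\nabla\chi)\hat u=:\hat b,\qquad\hat h:=\chi\big(i\xi\cdot\widehat{u\nabla V}-\psi\hat u+\hat f_1\big).$$
Multiplication by the bounded function $\nabla V(x)$ commutes with the Fourier transform in $p$. Also, $\nabla\chi$ vanishes for $|\xi|<1$. By~(\ref{Symbol}), it follows that
\begin{align}\label{Sources}
\|h\|+\|\hat u\,\nabla\chi\|\le C_M\cQ_t(u)^{\frac12}+\|f_1\|.
\end{align}
For each $m\ne0$, integration along characteristics gives, almost everywhere,
$$z_r(m,\xi)=z_0(m,\xi+2\pi rm)+\int_0^rdr'\,\hat b_{r-r'}(m,\xi+2\pi r'm).$$
Take the $L^2$ norm in $r\in[0,t]$ and apply Minkowski's inequality. For almost every $\xi\in\zeta+\R m$ with $|\xi|\le M$,
$$u^\sharp(m,\xi)\le\Big(\frac1{2\pi|m|}\int_\R d\sigma\,|\hat u_0(m,\zeta+\sigma\ee_m)|^2\Big)^{\frac12}+\frac1{2\pi|m|}\int_\R d\sigma\,b^\sharp(m,\zeta+\sigma\ee_m).$$
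The right side depends only on $(m,\zeta)$, and the prefactor of the last integral cancels the factor $m$ in $\hat b$. For the first and third terms of $\hat b$, we use Cauchy-Schwarz on a segment of length at most $4M$. Squaring, integrating over $\zeta$, summing over $m$, and applying~(\ref{Sources}) gives the bound for $\|u\|_{\sX_M}$. Finally, we split into $|\xi|>1$ and $|\xi|\le1$ to get $\|u-\Pi u\|^2\le C\cQ_t(u)+2\|u\|_{\sX_M}^2$.
\end{proof}

\subsection{Proof of Prop.~\ref{Spread}}

\begin{proof}
Let $\mathcal{T}$ be the transition kernel over time $t_*$, and let $\mathcal{R}$ be as in Prop.~\ref{Flow}. Then
$$\mathcal{T}^n=(\mathcal{T}-\mathcal{R})^n+\sum_{i=0}^{n-1}(\mathcal{T}-\mathcal{R})^i\,\mathcal{R}\,\mathcal{T}^{n-1-i}.$$
The first kernel on the right has mass at most $(1-c)^n$, and we fix $n$ to make this smaller than $\frac1{16}$. Since $\mathcal{T}$ preserves Lebesgue measure, the sum, started from $s$, has a density $u_0\le nC$. Thus $\frac{15}{16}\le\int u_0\le1$ and $\|u_0\|_2\le C$. It suffices to prove that $u_t=e^{t\cL^*}u_0$ satisfies $\|u_t\|_2^2\le Ct^{-d/2}$, since we may then take $\rho=u_{t-nt_*}$.

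We have $|\hat u_r|\le1$. Splitting the frequencies at $|\xi|=R^{-1}$, where $R\ge1$, gives
$$\|\Pi u_r\|_2^2\le CR^{-d}+CR^2\cQ(u_r).$$
The identity $\|u_t\|_2^2+2\cQ_t(u)=\|u_0\|_2^2$ shows that $\|u_t\|_2$ is non-increasing. Combining these facts with Lem.~\ref{Averaging}, we find a $C_0$ such that
$$t\|u_t\|_2^2\le\|u-\Pi u\|^2+\|\Pi u\|^2\le C_0R^2\|u_0\|_2^2+C_0tR^{-d}.$$
Apply this on the interval $[t,2t]$ with $R^2=2^{-d-1}t/C_0$. For $t\ge2^{d+1}C_0$,
$$(2t)^{\frac d2}\|u_{2t}\|_2^2\le\tfrac12\,t^{\frac d2}\|u_t\|_2^2+C .$$
Iteration shows that $t^{d/2}\|u_t\|_2^2$ is bounded.
\end{proof}

\section{Bounding integral functionals}\label{SecFun}

For bounded measurable $g:\Sigma\to\R$, define
$$I_t(g):=\int_0^tdr\,g(S_r),\qquad\phi_g(t):=\sup_{s\in\Sigma}\E_s\Big[\sup_{r\le t}|I_r(g)|\Big],\qquad[g]:=\limsup_{t\to\infty}t^{-\frac14}\phi_g(t).$$
The map $g\mapsto[g]$ is homogeneous and subadditive. For functions $G(x,q)$ on $\T^d\times\R$, we write $\|G\|_\pm:=\|\langle q\rangle^{\pm1}G\|_2$.

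\begin{proposition}\label{Functionals}
There is a $C$, depending only on $d$ and $V$, such that the following statements hold.
\begin{enumerate}
\item Let $g(x,p)=F(x)$, where $F$ is bounded and has mean zero. Then
$$\phi_g(t)\le C\|F\|_\infty t^{\frac14}\ \text{ for all }t>0,\qquad[g]\le C\|F\|_2 .$$
\item Let $g(x,p)=G(x,\ee\cdot p)$, where $\ee$ is a unit vector, $G$ is bounded, $\|G\|_+<\infty$, and $\int dx\,dq\,G=0$. Then
$$\phi_g(t)\le C\big(\|G\|_++\|G\|_\infty\big)t^{\frac14}\ \text{ for all }t>0,\qquad[g]\le C\|G\|_+ .$$
\item In Part (2), suppose also that $\int dx\,e^{-2\pi im\cdot x}G(x,q)=0$ for all $q$ and all $m\in\Z^d\cap\R\ee$. Then $[g]=0$.
\end{enumerate}
\end{proposition}

\subsection{An inequality for the Feynman-Kac semigroup}

The following terminology lets us treat the three parts together.

\begin{convention}\label{Type}
Let $M\ge1$ and $a,B>0$, and put
$$\beta(w):=a\|w\|^{\frac12}\|\nabla_pw\|^{\frac12}+B\|\nabla_pw\|.$$
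We say that $g$ has type $(M,a,B)$ if $|g|\le B$ and, for all $t>0$ and all real $w=\Pi w\in L^2([0,t]\times\Sigma)$:
\begin{enumerate}[(i).]
\item $gw=f_1+f_2$, where $\hat f_2$ is supported in $\{m\ne0,\ |\xi|\le M\}$ and $\|f_1\|+\|f_2\|_\sY\le\beta(w)$;
\item $|(gw,w)|\le\beta(w)\|\nabla_pw\|$.
\end{enumerate}
\end{convention}

\begin{lemma}\label{Types}\text{ }
\begin{enumerate}
\item The function in Part (1) of Prop.~\ref{Functionals} has type $(1,a,B)$ whenever $a\ge3\|F\|_2$ and $B\ge\sup|F|$.
\item The function in Part (2) of Prop.~\ref{Functionals} has type $(1,a,B)$ whenever $a\ge4\|G\|_+$ and $B\ge\sup|G|$.
\item Let $g=\cos(2\pi l\cdot x+\alpha)\,\varphi(\ee\cdot p)$, where $l\in\Z^d\setminus\R\ee$, $\alpha\in\R$, and $\varphi$ is a real Schwartz function with compactly supported Fourier transform. There is an $M$ such that, for every $a>0$, the function $g$ has type $(M,a,B)$ for some $B$.
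\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two inequalities. Cauchy-Schwarz with the weight $R^2+(\sigma-\sigma_0)^2$, optimized over $R$, gives Carlson's inequality $(\int d\sigma\,|z|)^2\le2\pi\|z\|_2\|(\sigma-\sigma_0)z\|_2$. If $\ee'\cdot m\ne0$, then $\ee'\cdot\xi$ has the form $(\ee'\cdot\ee_m)(\sigma-\sigma_0)$ on the line $\xi=\zeta+\sigma\ee_m$. Applying Cauchy-Schwarz in $\zeta$, we obtain for any function $h$ of $(r,p)$ that
\begin{align}\label{Carlson}
\big\|e^{2\pi im\cdot x}h\big\|_\sY^2\le\frac{2\pi}{|\ee'\cdot\ee_m|}\,\|h\|\,\|\ee'\cdot\nabla_ph\|.
\end{align}
Next, the one-dimensional bound $\sup z^2\le\int|zz'|$ implies that
\begin{align}\label{Trace}
\sup_{q\in\R}\int_0^tdr\int_{\ee^\perp}dp'\,w_r(q\ee+p')^2\le\|w\|\,\|\nabla_pw\|.
\end{align}

\noindent
Part (1): Take $f_2=Fw$. Applying~(\ref{Carlson}) to each Fourier mode with $\ee'=\ee_m$ gives $\|Fw\|_\sY^2\le2\pi\|F\|_2^2\|w\|\|\nabla_pw\|$. Also $(Fw,w)=0$, because $w$ does not depend on $x$.

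\medskip\noindent
Part (2): Take $f_1=gw$. By~(\ref{Trace}), $\|gw\|^2\le\|G\|_2^2\|w\|\|\nabla_pw\|$. Let $\bar G(q)=\int dx\,G(x,q)$ and $K(q)=\int_{-\infty}^q\bar G=-\int_q^\infty\bar G$. Hardy's inequality on each half-line gives $\|K\|_2\le2\|q\bar G\|_2\le2\|G\|_+$. Integrating by parts and using~(\ref{Trace}) again,
$$|(gw,w)|=2\big|\big(K(\ee\cdot p)\,w,\ \ee\cdot\nabla_pw\big)\big|\le4\|G\|_+\|w\|^{\frac12}\|\nabla_pw\|^{\frac32}.$$

\noindent
Part (3): We have $(gw,w)=0$, and $f_2=gw$ satisfies the support condition with an $M$ determined by $\varphi$. Since $l$ is not parallel to $\ee$, there is a unit vector $\ee'\perp\ee$ with $\ee'\cdot l\ne0$. The derivative $\ee'\cdot\nabla_p$ does not act on $\varphi(\ee\cdot p)$. Hence~(\ref{Carlson}) and~(\ref{Trace}) give
$$\|gw\|_\sY^2\le C_g\,\|\varphi w\|\,\|\nabla_pw\|\le C_g'\big(\|w\|^{\frac12}\|\nabla_pw\|^{\frac12}\big)\|\nabla_pw\|.$$
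This is at most $\beta(w)^2$ as soon as $2aB\ge C_g'$.
\end{proof}

\begin{lemma}\label{FK}
There is a $c_M>0$ with the following property. If $g$ has type $(M,a,B)$ and $\theta\in\R$ satisfies $|\theta|(at^{1/4}+B)\le c_M$, then
$$\big\|e^{r(\cL^*+\theta g)}u_0\big\|_2\le2\|u_0\|_2\qquad\text{for all $r\le t$ and real $u_0\in L^2(\Sigma)$.}$$
\end{lemma}

\begin{proof}
Put $u_r=e^{r(\cL^*+\theta g)}u_0$, $w=\Pi u$, $u'=u-w$, and
$$\epsilon=|\theta|(at^{\frac14}+B),\qquad\Theta^2=\sup_{r\le t}\|u_r\|_2^2+\cQ_t(u)<\infty .$$
Since $\|w\|\le t^{1/2}\Theta$, inequality~(\ref{Grad}) gives $|\theta|\beta(w)\le C\epsilon\Theta$. Lemma~\ref{Averaging}, with the sources $\theta(f_1+gu')$ and $\theta f_2$, yields
$$\|u\|_{\sX_M}+\|u'\|\le C_M\big(\Theta+\epsilon\Theta+\epsilon\|u'\|\big).$$
For small $c_M$ the last term can be absorbed, so $\|u\|_{\sX_M}+\|u'\|\le C_M\Theta$.

For $r\le t$, the energy identity reads
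$$\|u_r\|_2^2+2\cQ_r(u)=\|u_0\|_2^2+2\theta\int_0^r\big((gw,w)_2+2(gw,u')_2+(gu',u')_2\big).$$
We apply Conv.~\ref{Type} and~(\ref{Duality}) on $[0,r]$, noting that $\|u'\|_{\sX_M}=\|u\|_{\sX_M}$ and that all the norms increase with the time interval. The last term above is then at most
$$2|\theta|\Big(\beta(w)\|\nabla_pw\|+2\beta(w)\big(\|u'\|+\|u\|_{\sX_M}\big)+B\|u'\|^2\Big)\le C_M\epsilon\Theta^2 .$$
Thus $\Theta^2\le2\|u_0\|_2^2+2C_M\epsilon\Theta^2$. This gives $\Theta\le2\|u_0\|_2$ when $c_M$ is small.
\end{proof}

\subsection{A maximal inequality}

\begin{lemma}\label{JN}
Let $y>0$, and suppose that $\PP_s[|I_r(g)|>y]\le\frac14$ for all $s\in\Sigma$ and $r\le t$. Then
$$\PP_s\Big[\sup_{r\le t}|I_r(g)|\ge3ny\Big]\le3^{-n}$$
for all $s$ and all integers $n\ge0$. In particular, $\phi_g(t)\le5y$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time that the continuous process $|I_r(g)|$ equals $3y$. On $\{\tau\le t\}$, the strong Markov property gives $|I_t(g)-I_\tau(g)|\le y$ with conditional probability at least $\frac34$. Hence $\frac34\PP_s[\tau\le t]\le\PP_s[|I_t(g)|\ge2y]\le\frac14$. This proves the case $n=1$, and the general case follows by restarting at $\tau$. Summing the tails gives $\phi_g(t)\le3y\sum_{n\ge0}3^{-n}\le5y$.
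\end{proof}

\subsection{Proof of Prop.~\ref{Functionals}}

\begin{proof}
We will show that every $g$ of type $(M,a,B)$ satisfies
\begin{align}\label{TypeBound}
\phi_g(t)\le C_M(a+B)t^{\frac14}\ \text{ for all }t>0,\qquad[g]\le C_Ma .
\end{align}
Set $\delta=160^{-4}$ and $\phi_D=\sum_{i=1}^d\phi_{\partial_iV}$. Fix $s=(x,p)$ and $t\ge t_0/\delta$, and let
$$R=16\big(\sqrt{d\,t}+\phi_D(t)\big),\qquad\theta=\frac{c_M}{at^{1/4}+B}.$$
Since $P_r-p=J_r-D_r$, Markov's inequality gives $\PP_s[|P_r-p|>R]\le\frac1{16}$ for $r\le t$. Let $\rho$ be the function from Prop.~\ref{Spread} at time $\delta t$. The rest of the law of $S_{\delta t}$ has mass at most $\frac1{16}$. For $r\in[\delta t,t]$, the Markov property and the Feynman-Kac formula therefore give
\begin{align*}
\PP_s\big[|I_r(g)-I_{\delta t}(g)|>y\big]&\le\frac18+e^{-\theta y}\sum_\pm\int_{|p'-p|\le R}dx'dp'\,\big(e^{(r-\delta t)(\cL^*\pm\theta g)}\rho\big)(x',p')\\
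&\le\frac18+Ce^{-\theta y}R^{\frac d2}t^{-\frac d4}.
\end{align*}
The second line uses Cauchy-Schwarz and Lem.~\ref{FK}. The last term is at most $\frac1{16}$ for $y=C'\theta^{-1}\log(2+t^{-1/2}\phi_D(t))$ with $C'$ large enough. In addition, $\sup_{r\le\delta t}|I_r(g)|$ exceeds $16\phi_g(\delta t)$ with probability at most $\frac1{16}$.

Lemma~\ref{JN} now applies with the threshold $y+16\phi_g(\delta t)$, so $\phi_g(t)\le80\phi_g(\delta t)+5y$. Since $80\,\delta^{1/4}=\frac12$, the function $z_g(t)=t^{-1/4}\phi_g(t)$ satisfies
\begin{align}\label{Recursion}
z_g(t)\le\tfrac12z_g(\delta t)+C_M\big(a+Bt^{-\frac14}\big)\log\big(2+t^{-\frac12}\phi_D(t)\big),\qquad t\ge t_0/\delta .
\end{align}
For $t\le t_0/\delta$, the trivial bound $\phi_g(t)\le Bt$ gives $z_g(t)\le CB$.

We use~(\ref{Recursion}) twice. First take $g=\partial_iV$, which is allowed by Part (1) of Lem.~\ref{Types}, and insert the trivial bound $\phi_D(t)\le Ct$ in the logarithm. Iteration gives $\phi_D(t)\le Ct^{1/4}\log(2+t)$. The logarithm in~(\ref{Recursion}) is therefore bounded by a constant that depends only on $d$ and $V$. For general $g$, a second iteration gives $z_g\le C_M(a+B)$. Taking the upper limit in~(\ref{Recursion}) then gives $[g]\le\frac12[g]+C_Ma$. This proves~(\ref{TypeBound}).

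Parts (1) and (2) follow from~(\ref{TypeBound}) and Lem.~\ref{Types}. For the functions in Part (3) of that lemma, we let $a\searrow0$ with $M$ fixed to get $[g]=0$. Any $G$ as in Part (3) of the proposition is a limit in $\|\cdot\|_+$ of finite sums $G_n$ of such functions. Indeed, we can truncate the Fourier series in $x$ and then use the density of $C_c^\infty(\R)$ in $H^1(\R)$ for the Fourier transform in $q$. By subadditivity and Part (2), $[g]\le C\|G-G_n\|_+\to0$.
\end{proof}

\section{Tail bounds for the cumulative forcing}\label{SecDrift}

\begin{proof}[Proof of Thm.~\ref{ThmBound}]
Let $D_t^*=\sup_{r\le t}|D_r|$. Apply Part (1) of Prop.~\ref{Functionals}, Markov's inequality, and Lem.~\ref{JN} to each component of $\nabla V$. This gives $\PP_s[D_t^*\ge Cnt^{1/4}]\le d\,3^{-n}$. Hence there is a $c_0>0$ such that
$$\E_s\big[\exp\big(c_0t^{-\frac14}D_t^*\big)\big]\le e\qquad\text{for all }s\in\Sigma,\ t>0 .$$
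Divide $[0,t]$ into $n$ equal intervals. By the triangle inequality and the Markov property, the expectation of $\exp(c_0(t/n)^{-1/4}D_t^*)$ is at most $e^n$. Thus
$$\PP_s\big[D_t^*>yt^{\frac14}\big]\le\exp\big(n-c_0n^{\frac14}y\big).$$
For $n=\lfloor(c_0y/2)^{4/3}\rfloor$, the right side is at most $e^{-n}\le Ce^{-cy^{4/3}}$. The case $n=0$ is trivial.

For any event $A$ determined by the trajectory up to time $T/\lambda$, Prop.~\ref{Density} and Cauchy-Schwarz give $\PP_s^{(\lambda)}[A]\le Ce^{\lambda|p|^2/4}\,\PP_s[A]^{1/2}$. This proves~(\ref{Tail}). The moment bounds follow by integrating the minimum of one and the right side of~(\ref{Tail}) against $ny^{n-1}dy$.
\end{proof}

\section{The cell problem for a resonant direction}\label{SecCell}

Fix $k\in\cK$ and write $U=U_k$. In this section, functions are real and live on $\Sigma_k$, and constants may depend on $k$. We use $\cA=q\partial_y-U'\partial_q$, and we define $\cC$ and $\cQ$ as in Sect.~\ref{SecZero} with $j_1$ in place of $j$. Thus $\cL_k=\cA+\cC$.

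Let $\cH_\pm$ be the mutually dual spaces with norms $\|f\|_\pm=\|\langle q\rangle^{\pm1}f\|_2$. The operator $\cC$ is bounded on both, since $j_1$ has all moments. Let $\cH_+^0$ be the closed subspace of $\cH_+\subset L^1$ consisting of the functions with integral zero.

\begin{proposition}\label{Cell}\text{ }
\begin{enumerate}
\item Equation~(\ref{CellEq}) has a distributional solution $f_k\in\cH_-$, unique up to an additive constant. The value $\kappa_k=2\cQ(f_k)$ is finite, and it vanishes if and only if $U$ is constant.
\item There are bounded $C^1$ functions $h_{k,n}$ with $|\partial_qh_{k,n}|\le C_n\langle q\rangle^{-2}$ such that $G_{k,n}:=\cL_kh_{k,n}+U'$ is bounded and belongs to $\cH_+^0$. As $n\to\infty$, they satisfy $\|G_{k,n}\|_+\to0$ and $2\cQ(h_{k,n})\to\kappa_k$.
\end{enumerate}
\end{proposition}

The proof needs a Liouville property and an a priori estimate. We will use the following fact, which is checked for $U\in C^1$ in Sect.~\ref{SecAnti}:
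\begin{align}\label{Anti}
(w,\cA w)_2=0\qquad\text{if $w$ has compact support and }w,\ \cA w\in L^2(\Sigma_k).
\end{align}

\begin{lemma}\label{Liouville}\text{ }
\begin{enumerate}
\item If $u\in\cH_-$ solves $(\cA+\cC)u=0$ or $(-\cA+\cC)u=0$, then $u$ is constant.
\item For $f\in C_c^\infty(\Sigma_k)$, we have $\cL_kf\in\cH_+^0$ and
$$\cQ(f)^{\frac12}+\inf_{c\in\R}\|f-c\|_-\le C\|\cL_kf\|_+ .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Let $\chi_N=\chi\big(N^{-2}(\frac12q^2+U(y))\big)$, where $N\ge1$ and $\chi\in C_c^\infty(\R)$ equals one near zero. Then $\cA\chi_N=0$, so $\cA(\chi_Nu)=\mp\chi_N\,\cC u\in L^2$. By~(\ref{Anti}), $(\chi_N^2u,\cC u)_2=0$. Symmetrizing in the jump turns this into the equality below:
$$2\cQ(\chi_Nu)=\int dy\,dq\,dv\,j_1(v)\,u(y,q)u(y,q+v)(\Delta_v\chi_N)^2\le\int dy\,dq\,u^2\int dv\,j_1(v)(\Delta_v\chi_N)^2 .$$
Since $|\partial_q\chi_N|\le C(N+|q|)^{-1}$, the inner integral on the right is at most $C(N+|q|)^{-2}$. The right side tends to zero by dominated convergence, and Fatou's lemma gives $\cQ(u)=0$. As $j_1>0$ almost everywhere, $u$ does not depend on $q$. The equation becomes $q\,\partial_yu=0$, so $u$ is constant.

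\medskip\noindent
Part (2): The inclusion $\cL_kf\in\cH_+^0$ is immediate. Choose an odd $\varphi_1\in C_c^\infty(\R)$ such that $\varphi(q)=q\varphi_1(q)$ has integral one. Let $\tilde f$ be the convolution of $f$ with $\varphi$ in the variable $q$, and put $\alpha(y)=\tilde f(y,0)=\int dq\,\varphi f$. By Plancherel and~(\ref{Symbol}),
$$\|f-\tilde f\|_2^2+\|\partial_q\tilde f\|_2^2\le C\cQ(f).$$
Hardy's inequality gives $\|\tilde f-\alpha\|_-\le2\|\partial_q\tilde f\|_2$. Hence $\|f-\alpha\|_-\le C\cQ(f)^{1/2}$.

Now integrate $\cL_kf$ against $\varphi_1(q)$. The functions $\varphi_1'$ and $\cC\varphi_1$ have integral zero and decay rapidly, and therefore
$$\alpha'(y)=\int dq\,\varphi_1\,\cL_kf-\int dq\,\big(U'(y)\varphi_1'+\cC\varphi_1\big)(f-\alpha).$$
Let $c$ be the mean of $\alpha$. The Poincar\'e inequality on $\T_k$ yields
$$\|f-c\|_-\le C\big(\|\cL_kf\|_++\cQ(f)^{\frac12}\big).$$
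On the other hand, $\cQ(f)=-\int(f-c)\,\cL_kf\le\|f-c\|_-\|\cL_kf\|_+$. The last two inequalities imply the claim.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{Cell}]
Let $\vartheta(q)=q/(1+q^2)$ and $h_0(y,q)=-U(y)\vartheta(q)$. Then
$$G_0:=\cL_kh_0+U'=\frac{U'}{1+q^2}+UU'\vartheta'-U\,\cC\vartheta=O\big(\langle q\rangle^{-2}\big).$$
The first two terms integrate to zero in $y$, and the third is odd in $q$. Thus $G_0\in\cH_+^0$.

By Part (1) of Lem.~\ref{Liouville}, only the constants in $\cH_-$ annihilate $\cL_kC_c^\infty$. This space is therefore dense in $\cH_+^0$. Choose $g_n\in C_c^\infty$ with $\cL_kg_n\to-G_0$ in $\cH_+$, and set $h_{k,n}=h_0+g_n$. These functions have the stated bounds, and $\|G_{k,n}\|_+\to0$.

By Part (2) of Lem.~\ref{Liouville}, the sequence $h_{k,n}$ is Cauchy in $\cH_-$ modulo constants, and also for the seminorm $\cQ^{1/2}$. Its limit $f_k$ solves~(\ref{CellEq}), and Fatou's lemma gives $\cQ(f_k-h_{k,n})\to0$. Hence $\kappa_k<\infty$ and $2\cQ(h_{k,n})\to\kappa_k$.

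Uniqueness follows from Part (1) of Lem.~\ref{Liouville}. In particular, $\kappa_k=0$ when $U$ is constant. Conversely, if $\kappa_k=0$, then $f_k$ depends only on $y$, and the equation $qf_k'(y)=-U'(y)$ forces $U'=0$.
\end{proof}

\section{Convergence of the momentum and the forcing}\label{SecLimit}

It is enough to prove Thm.~\ref{ThmMain} along sequences $\lambda\searrow0$ with deterministic initial states satisfying $\lambda^{1/2}P_0\to w_0\in\R^d$. The general case follows by conditioning on $S_0$ and applying the Skorokhod representation to $(X_0,\lambda^{1/2}P_0)$ along subsequences. We fix such a sequence. Until the last step we use the frictionless statistics, so $\lambda$ is only a scaling parameter.

Put $P^{(\lambda)}_t=\lambda^{1/2}P_{t/\lambda}$. By Donsker's theorem for $J$ and Part (1) of Prop.~\ref{Functionals}, $P^{(\lambda)}$ converges in law to a Brownian motion $W$ started from $w_0$. Let $\ell^k$ be the local time at zero of $\ee_k\cdot W$. We identify a function on $\Sigma_k$ with a function on $\Sigma$ through $(y,q)=(\ee_k\cdot x,\ee_k\cdot p)$. The two meanings of $\|\cdot\|_+$ then agree.

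We will repeatedly use the following approximation principle~\cite[Thm.~3.2]{Bill}. Suppose that $Y_{n,\lambda}\Rightarrow Y_n$ as $\lambda\searrow0$, that $Y_n\Rightarrow Y$ as $n\to\infty$, and that $\lim_n\limsup_\lambda\E[\operatorname{dist}(Y_{n,\lambda},Y_\lambda)]=0$. Then $Y_\lambda\Rightarrow Y$.

\subsection{Local times and the approximating martingales}

\begin{lemma}\label{LocalTime}
Let $G$ be a bounded function on $\Sigma_k$ with $\|G\|_+<\infty$, and let $\bar G=\int_{\Sigma_k}G$. Then
$$\big(P^{(\lambda)}_t,\ \lambda^{\frac12}I_{t/\lambda}(G)\big)\Longrightarrow\big(W_t,\ \bar G\,\ell^k_t\big),$$
jointly for finitely many pairs $(k,G)$. All moments of $\lambda^{1/2}I_{T/\lambda}(G)$ stay bounded as $\lambda\searrow0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R)$ be a probability density, and put $\varphi_R(q)=R^{-1}\varphi(q/R)$. For $R\ge1$ we have $\|\varphi_R\|_+\le CR^{1/2}$. Part (2) of Prop.~\ref{Functionals} thus gives
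\begin{align}\label{Ratio}
\phi_{G-\bar G\varphi_R}(t)\le C_G\,R^{\frac12}t^{\frac14}.
\end{align}
Taking $R=t^{1/2}$ shows that $\phi_G(t)\le C_Gt^{1/2}$ for $t\ge1$. The moment bounds follow from Lem.~\ref{JN}.

Taking instead $R=\epsilon\lambda^{-1/2}$ in~(\ref{Ratio}), we find for $\lambda\le\epsilon^2$ that
$$\E\Big[\sup_{t\le T}\Big|\lambda^{\frac12}I_{t/\lambda}(G)-\bar G\int_0^tdr\,\varphi_\epsilon\big(\ee_k\cdot P^{(\lambda)}_r\big)\Big|\Big]\le C_G\,\epsilon^{\frac12}.$$
The integral is a continuous functional of $P^{(\lambda)}$. The same functional of $W$ converges almost surely to $\ell^k$, uniformly on $[0,T]$, as $\epsilon\searrow0$. The approximation principle completes the proof.
\end{proof}

Fix a finite set $\cK_0\subset\cK$ and an index $n$, and abbreviate $h_k=h_{k,n}$. The process
$$M^k_t:=h_k(S_t)-h_k(S_0)-I_t(\cL h_k)$$
is the compensated sum of the jumps of $h_k(S_t)$. It is a martingale with bounded jumps.

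\begin{lemma}\label{Martingales}
There are independent standard Brownian motions $\BB^k$, independent of $W$, such that
$$\Big(P^{(\lambda)}_t,\ \big(\lambda^{\frac14}M^k_{t/\lambda}\big)_{k\in\cK_0}\Big)\Longrightarrow\Big(W_t,\ \big(\sqrt{2\cQ(h_k)}\;\BB^k(\ell^k_t)\big)_{k\in\cK_0}\Big).$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $n$ and $\cK_0$. We first find the limits of the predictable brackets of the martingales $\lambda^{1/2}J^i_{t/\lambda}$ and $\lambda^{1/4}M^k_{t/\lambda}$. The components of $J$ have brackets $\delta_{ii'}t$, and the bound on $\partial_qh_k$ gives
\begin{align}\label{Increment}
|\Delta_vh_k(x,p)|\le C\langle v\rangle^3\langle\ee_k\cdot p\rangle^{-2}.
\end{align}
We have $\langle M^k,M^k\rangle_t=I_t(\Gamma_k)$, where $\Gamma_k=\int dv\,j_1(v)(\Delta_vh_k)^2$. This function is $O(\langle q\rangle^{-4})$ and has integral $2\cQ(h_k)$ over $\Sigma_k$. By Lem.~\ref{LocalTime}, the rescaled brackets converge to $2\cQ(h_k)\ell^k$, jointly with $P^{(\lambda)}$.

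Let $L_t=\lambda^{1/2}I_{t/\lambda}(\langle\ee_k\cdot p\rangle^{-2})$, which converges to $\pi\ell^k_t$ by the same lemma. By~(\ref{Increment}), $\lambda^{3/4}|\langle J^i,M^k\rangle_{t/\lambda}|\le C\lambda^{1/4}L_T$ for $t\le T$, so this bracket vanishes in the limit.

Now let $l\ne k$, and let $\chi:\R\to[0,1]$ be continuous, compactly supported, and equal to one on $[-1,1]$. For $\epsilon>0$, inequality~(\ref{Increment}) gives
$$\sup_{t\le T}\lambda^{\frac12}\big|\langle M^k,M^l\rangle_{t/\lambda}\big|\le C\int_0^TdL_t\,\Big(\chi\big(\epsilon^{-1}\ee_l\cdot P^{(\lambda)}_t\big)+\frac{\lambda}{\epsilon^2}\Big).$$
Since $L$ is increasing, the integral converges in law to $\pi\int_0^Td\ell^k_t\,\chi(\epsilon^{-1}\ee_l\cdot W_t)$. As $\epsilon\searrow0$, this tends to $\pi\int_0^Td\ell_t^k\,1(\ee_l\cdot W_t=0)$. The last integral is zero, because $\ell^k$ is continuous and the non-degenerate planar Brownian motion $(\ee_k\cdot W,\ee_l\cdot W)$ does not visit the origin at positive times. Thus all mixed brackets tend to zero in probability.

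A sequence of locally square integrable martingales starting from zero is tight if the traces of their brackets are tight with continuous limits~\cite[Thm.~VI.4.13]{JS}. The largest rescaled jump on $[0,T]$ tends to zero in probability, so every limit point $(W-w_0,(N^k)_k)$ is continuous. By Rosenthal's inequality and Lem.~\ref{LocalTime}, the rescaled martingales have bounded fourth moments and their brackets have bounded second moments. The martingale identities therefore pass to the limit. On $[0,\infty)$, the components of $(W-w_0,(N^k)_k)$ are pairwise orthogonal continuous martingales with brackets $t$ and $2\cQ(h_k)\ell^k_t$.

If $\cQ(h_k)=0$, then $N^k=0$. The remaining brackets tend to infinity. Knight's theorem~\cite[Thm.~V.1.9]{RY} states that such orthogonal martingales, each time-changed by the inverse of its own bracket, are independent Brownian motions. This identifies the limit.
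\end{proof}

\subsection{Proof of Thm.~\ref{ThmMain}}

\begin{proof}
We proceed in three steps.

\medskip\noindent
(i). \emph{Finitely many directions.} As a function on $\Sigma$, $h_{k,n}$ satisfies
$$\cL h_{k,n}=\cL_kh_{k,n}-g_{k,n},\qquad g_{k,n}:=\ee_k\cdot\nabla(V-V_k)(x)\;(\partial_qh_{k,n})(\ee_k\cdot x,\ee_k\cdot p).$$
Since $\cL_kh_{k,n}=G_{k,n}-U_k'$, it follows that
\begin{align}\label{Decomp}
I_t(U_k')=M^k_t+h_{k,n}(S_0)-h_{k,n}(S_t)+I_t(G_{k,n})-I_t(g_{k,n}).
\end{align}
The first factor of $g_{k,n}$ has average zero over each translate of the subtorus $\{k\cdot z\in\Z\}$, and the second factor is constant on these translates. Thus $g_{k,n}$ has no Fourier modes in $\Z k=\Z^d\cap\R\ee_k$. Parts (2) and (3) of Prop.~\ref{Functionals} give
$$[g_{k,n}]=0,\qquad[G_{k,n}]\le C\|G_{k,n}\|_+\longrightarrow0\quad\text{as }n\to\infty .$$
The boundary terms in~(\ref{Decomp}) are bounded for fixed $n$. Lemma~\ref{Martingales}, Prop.~\ref{Cell}, and the approximation principle now yield
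\begin{align}\label{Finite}
\Big(P^{(\lambda)}_t,\ \big(\lambda^{\frac14}I_{t/\lambda}(U_k')\big)_{k\in\cK_0}\Big)\Longrightarrow\Big(W_t,\ \big(\sqrt{\kappa_k}\,\BB^k(\ell^k_t)\big)_{k\in\cK_0}\Big).
\end{align}

\noindent
(ii). \emph{Summation over all directions.} Apply~(\ref{Finite}) with $w_0=0$ and $t=1$. By Fatou's lemma and Part (1) of Prop.~\ref{Functionals},
$$\sqrt{\kappa_k}\;\E\big[|\BB^k(\ell^k_1)|\big]\le[U_k']\le C\|\nabla V_k\|_2 .$$
The expectation is a positive number independent of $k$. Hence $\kappa_k\le C\|\nabla V_k\|_2^2$, and $\sum_k\kappa_k<\infty$.

For any $w_0$, both $\E[\ell_T^k]$ and $\E[\mfl^k_T]$ are at most $\int_0^Tdt\,(2\pi(1-e^{-t}))^{-1/2}$. Given the momentum path, the terms of the series in~(\ref{Limit}) are independent martingales. Doob's inequality shows that this series, and its analogue $\mfd^0_t:=\sum_k\sqrt{\kappa_k}\,\BB^k(\ell^k_t)\,\ee_k$, converge uniformly on $[0,T]$ in mean square.

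We have $\nabla V_k=U_k'\,\ee_k$, and the components of $\nabla V-\sum_{k\in\cK_0}\nabla V_k$ are bounded with mean zero. Part (1) of Prop.~\ref{Functionals} therefore gives
$$\limsup_{\lambda\searrow0}\lambda^{\frac14}\E\Big[\sup_{t\le T/\lambda}\Big|D_t-\sum_{k\in\cK_0}I_t(U_k')\,\ee_k\Big|\Big]\le C\Big(\sum_{k\notin\cK_0}\|\nabla V_k\|_2^2\Big)^{\frac12}.$$
Letting $\cK_0$ increase to $\cK$, we conclude that in the frictionless statistics
\begin{align}\label{ZeroLimit}
\big(P^{(\lambda)}_t,\ \lambda^{\frac14}D_{t/\lambda}\big)\Longrightarrow(W_t,\mfd^0_t).
\end{align}

\noindent
(iii). \emph{Restoring the friction.} We evaluate the terms of~(\ref{Zed}) at time $T/\lambda$. Below, $o(1)$ means convergence to zero in probability in the frictionless statistics. We use that $\sup_{t\le T}|P_t^{(\lambda)}|$ is tight.

The first term is $\nu T+o(1)$ by the law of large numbers. Since $V$ is bounded, the second is $-\frac14(|P^{(\lambda)}_T|^2-|P^{(\lambda)}_0|^2)+o(1)$. The third term has compensator
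$$-\frac{\lambda^2}2\int_0^{T/\lambda}dr\,\Big(\frac{|P_r|^2}8+\frac d4\Big)=-\frac1{16}\int_0^Tdt\,|P^{(\lambda)}_t|^2+o(1).$$
Its martingale part has bracket at most $C\lambda^4\int_0^{T/\lambda}dr\,\langle P_r\rangle^4=o(1)$, and so that part is $o(1)$ by Lenglart's inequality. By~(\ref{Escape}), the fourth term is $\nu T-\frac1{16}\int_0^Tdt\,|P_t^{(\lambda)}|^2+o(1)$. Since $2\nu=d/4$, we obtain $Z_{T/\lambda}=\Phi(P^{(\lambda)})+o(1)$, where
$$\Phi(w):=\exp\Big(\frac{d\,T}4-\frac{|w_T|^2-|w_0|^2}4-\frac18\int_0^Tdt\,|w_t|^2\Big).$$

The variables $Z_{T/\lambda}$ are uniformly integrable by Part (2) of Prop.~\ref{Density}. For any bounded continuous functional $F$, it follows from~(\ref{ZeroLimit}) that
$$\E^{(\lambda)}\big[F\big(P^{(\lambda)},\lambda^{\frac14}D_{\cdot/\lambda}\big)\big]=\E\big[Z_{T/\lambda}\,F\big(P^{(\lambda)},\lambda^{\frac14}D_{\cdot/\lambda}\big)\big]\longrightarrow\E\big[\Phi(W)F(W,\mfd^0)\big].$$
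In particular, $\E[\Phi(W)]=1$. By It\^o's formula,
$$\Phi(W)=\exp\Big(-\frac12\int_0^TW_t\cdot dW_t-\frac18\int_0^Tdt\,|W_t|^2\Big).$$
Girsanov's theorem shows that $W$ solves~(\ref{OU}) under the measure weighted by $\Phi(W)$. The weight depends only on $W$, so the $\BB^k$ remain independent Brownian motions, independent of $W$. The local times are defined pathwise and are unchanged. The limit above is therefore $\E[F(\mfp,\mfd)]$.
\end{proof}

\section{Miscellaneous proofs}\label{SecMisc}

\subsection{Proofs for Sect.~\ref{SecZero}}\label{SecFlow}

\begin{proof}[Proof of Prop.~\ref{Flow}]
Part (1): For Lipschitz $\nabla V$, this is Liouville's theorem. Suppose that $d=1$ and that $V$ is only $C^1$. Solutions of Newton's equations exist for all times and conserve $H$. Away from the rest points $\{p=0,\ V'(x)=0\}$, a level set of $H$ is a $C^1$ curve traversed with continuous non-zero speed, so solutions are unique there. We adopt the convention that a particle reaching a rest point stays there until the next collision.

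By Sard's theorem, the critical values of $V$ form a compact null set $\mathcal{Z}$. The set $\{H\notin\mathcal{Z}\}$ is open and invariant, has full measure, and contains no rest points. The process lies in it almost surely after the first collision, so the convention matters only before that time. Take smooth potentials converging to $V$ in $C^1$. By Arzel\`a-Ascoli and uniqueness, the flow of $V$ is continuous on $\{H\notin\mathcal{Z}\}$ and is the pointwise limit there of the smooth flows. It preserves Lebesgue measure by dominated convergence.

\medskip\noindent
Part (2): Let $(\mathbf{x}_h(p),\mathbf{p}_h(p))$ be the trajectory starting from $(x,p)$, with the position lifted to $\R^d$. We claim that, for a small $a>0$ and all $x$,
\begin{align}\label{Expand}
|\mathbf{x}_h(p)-\mathbf{x}_h(p')|\ge\tfrac h2|p-p'|\qquad\text{when }h\le3a\text{ and }|p|,|p'|\ge1 .
\end{align}
If $\nabla V$ is Lipschitz, the equation $\mathbf{x}_h=x+hp-\int_0^hdr\,(h-r)\nabla V(\mathbf{x}_r)$ gives
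$$|\mathbf{x}_h(p)-\mathbf{x}_h(p')-h(p-p')|\le Ch^3|p-p'|$$
for small $h$, which implies~(\ref{Expand}). If $d=1$, take $3a\|V'\|_\infty\le\frac1{10}$, so that $\mathbf{p}_r/p\in[0.9,1.1]$ for $r\le3a$. This settles the case where $p$ and $p'$ have opposite signs. For $p\ge1$, implicit differentiation of $h=\int_x^{\mathbf{x}_h}dy\,(p^2+2V(x)-2V(y))^{-1/2}$ gives
$$\partial_p\mathbf{x}_h=p\,\mathbf{p}_h\int_0^hdr\,\mathbf{p}_r^{-2}\ge\frac h2 .$$
The case $p\le-1$ is symmetric.

Put $t_*=3a$. Let $\Omega$ be the event that exactly two collisions occur by time $t_*$ and that
$$t_1\in[0,a],\qquad t_2\in[2a,3a],\qquad1\le|v_1|,|v_2|\le2,\qquad|P_{t_1}|\ge1 .$$
Since $\max_\pm|p\pm v|\ge|v|$ and $j$ is even, the last condition has probability at least $\frac12$ given the others. Thus $\mathcal{R}(s,\cdot):=\PP_s[S_{t_*}\in\cdot\,;\Omega]$ has mass at least some $c>0$.

Condition on $t_1$ and $t_2$. The density $j$ is bounded on $\{1\le|v|\le2\}$. By~(\ref{Expand}), the law of the lifted position at time $t_2$, restricted to $\Omega$, has a bounded density. It is supported in a ball of bounded radius, so its projection to $\T^d$ also has a bounded density. The independent kick $v_2$ then gives $S_{t_2}$ a bounded density on $\Sigma$, and the flow preserves this bound up to time $t_*$. All these bounds are uniform in $s$, $t_1$, and $t_2$.
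\end{proof}

\subsection{Proofs for Sect.~\ref{SecCell}}\label{SecAnti}

\begin{proof}[Proof of~(\ref{Anti})]
Here $H=\frac12q^2+U(y)$. The weak definition of $\cA w$ extends to $C^1_c$ test functions, so the product rule holds for $C^1$ multipliers. Choose smooth $\theta_n:\R\to[0,1]$ that vanish near the critical values of $U$ and tend to one elsewhere. By Sard's theorem, $\theta_n(H)w\to w$ and $\cA(\theta_n(H)w)=\theta_n(H)\cA w\to\cA w$ in $L^2$. We may therefore assume that $\nabla H\ne0$ on the support of $w$.

If $\sum_i\chi_i^2=1$ near this support, then $\sum_i(\chi_iw,\cA(\chi_iw))_2=(w,\cA w)_2$. We may thus also assume that $w$ is supported in a region where either $(y,H)$ or $(q,H)$ is a system of $C^1$ coordinates. In the first case, $\cA=q\,\partial_y$ and $dy\,dq=|q|^{-1}dy\,dH$. The weak derivative $\partial_yw$ at fixed $H$ is then in $L^2$, and
$$(w,\cA w)_2=\pm\int dy\,dH\,w\,\partial_yw=0 .$$
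In the second case, $\cA=-U'\partial_q$ and the measure is a constant multiple of $|U'|^{-1}dq\,dH$. The same argument applies.
\end{proof}

\subsection{Optimality of the exponents in Thm.~\ref{ThmBound}}\label{SecSharp}

Suppose that $V$ is not constant, and fix the initial state, so that $\mfp_0=0$. Some $V_k$ is not constant, and hence $\kappa_k>0$. Given $\mfp$, the variable $\ee_k\cdot\mfd_T$ is a centered Gaussian with variance at least $\kappa_k\mfl^k_T$.

We can write $\ee_k\cdot\mfp_t=e^{-t/2}\BB'(e^t-1)$ for a standard Brownian motion $\BB'$. Then $\mfl_T^k$ is at least $e^{-T/2}$ times the local time at zero of $\BB'$ at time $e^T-1$, and the latter has the law of $|\BB'(e^T-1)|$. Thus $\PP[\mfl^k_T>z]\ge ce^{-Cz^2}$. Taking $z=y^{2/3}$ and using Thm.~\ref{ThmMain}, we obtain
$$\liminf_{\lambda\searrow0}\PP^{(\lambda)}_s\big[|\lambda^{\frac14}D_{T/\lambda}|>y\big]\ge\PP\big[|\mfd_T|>y\big]\ge c\,e^{-Cy^{4/3}},\qquad y>0 .$$
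Therefore~(\ref{Tail}) fails if the power $\frac14$ of $\lambda$ is decreased or if the power $\frac43$ of $y$ is increased.

\begin{thebibliography}{99}

\bibitem{Bill} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BGS} T.~Bodineau, I.~Gallagher, L.~Saint-Raymond, \emph{Derivation of an Ornstein-Uhlenbeck process for a massive particle in a rarified gas of particles}, arXiv:1710.01610.

\bibitem{BD} F.~Bouchut, L.~Desvillettes, \emph{Averaging lemmas without time Fourier transform and application to discretized kinetic equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999).

\bibitem{Clark} J.~T.~Clark, \emph{A limit theorem to a time-fractional diffusion}, arXiv:1110.0710.

\bibitem{CD} J.~T.~Clark, L.~Dubois, \emph{A Brownian particle in a microscopic periodic potential}, arXiv:1110.0688.

\bibitem{CM} J.~Clark, C.~Maes, \emph{Diffusive behavior for randomly kicked Newtonian particles in a spatially periodic medium}, arXiv:0910.0984.

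\bibitem{Durr} D.~D\"urr, S.~Goldstein, J.~L.~Lebowitz, \emph{A mechanical model of Brownian motion}, Comm. Math. Phys. \textbf{78} (1981).

\bibitem{FW} M.~I.~Freidlin, A.~D.~Wentzell, \emph{Diffusion approximation for noise-induced evolution of first integrals in multifrequency systems}, arXiv:2006.16286.

\bibitem{FHL} P.~K.~Friz, A.~Hocquet, K.~L\^e, \emph{Rough stochastic differential equations}, arXiv:2106.10340.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988).

\bibitem{HIKNP} M.~Hairer, G.~Iyer, L.~Koralov, A.~Novikov, Z.~Pajor-Gyulai, \emph{A fractional kinetic process describing the intermediate time behaviour of cellular flows}, arXiv:1607.01859.

\bibitem{HP} M.~Hairer, G.~A.~Pavliotis, \emph{From ballistic to diffusive behavior in periodic potentials}, arXiv:0707.2352.

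\bibitem{Holley} R.~Holley, \emph{The motion of a heavy particle in an infinite one dimensional gas of hard spheres}, Z. Wahrsch. Verw. Gebiete \textbf{17} (1971).

\bibitem{JS} J.~Jacod, A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KL} C.~Kipnis, C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{KV} C.~Kipnis, S.~R.~S.~Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986).

\bibitem{Le} K.~L\^e, \emph{Quantitative John-Nirenberg inequality for stochastic processes of bounded mean oscillation}, arXiv:2210.15736.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock, S.~R.~S.~Varadhan, \emph{Martingale approach to some limit theorems}, Papers from the Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

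\bibitem{RY} D.~Revuz, M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Spohn} H.~Spohn, \emph{Large Scale Dynamics of Interacting Particles}, Springer, 1991.

\end{thebibliography}

\end{document}
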